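\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\emp}{{\circ}}
\newcommand{\dbl}{{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Yangian Symmetry of Long Range Hubbard Models
on Inhomogeneous Lattices\par}
\vspace{10mm}
{\large\bf Abstract}
\end{center}
\begin{quote}
G\"ohmann and Inozemtsev found a Y($sl_2$)$\oplus$Y($sl_2$) symmetry of
the Hubbard model with $1/\sin$ hopping on an equidistant ring, and
conjectured an analogue on an inhomogeneous lattice. We construct two
such analogues. With ordinary hopping, their generators can be corrected
to a symmetry exactly when the sites form a Calogero-Moser equilibrium.
This gives continuous families of complex lattices for every number
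$N\ge3$ of sites. With correlated hopping we obtain selfadjoint models on
the zeros of the Hermite, Laguerre and Jacobi polynomials. For these we
determine all $4^N$ energies and all Yangian multiplets at every on-site
interaction. Their strong coupling limits are the Polychronakos-Frahm,
Frahm-Inozemtsev and open Haldane-Shastry chains.
\end{quote}
\vspace{8mm}

Yangians \cite{D85} entered the theory of integrable systems as the
algebras behind rational $R$-matrices. They were later recognised as
symmetries of Hamiltonians as well. A Yangian accounts for the multiplets
of the Haldane-Shastry chain \cite{HHTBP,BGHP}, and two commuting
Yangians act on the infinite Hubbard chain \cite{UK}. G\"ohmann and
Inozemtsev \cite{GI} connected these facts. They found a
Y($sl_2$)$\oplus$Y($sl_2$) symmetry of the long range Hubbard model of
Gebhard and Ruckenstein \cite{GR} and of its hyperbolic version. Further
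Yangian symmetric extensions of the Hubbard chain \cite{Mu} and scalar
conserved currents \cite{IS} followed. All these electron models are
translation invariant.

Spin chains with inverse square exchange are also solvable on the zeros
of the classical orthogonal polynomials \cite{P,F,FI,YT,BPS,EFGR}, and the
chain on the Hermite zeros has a Yangian symmetry \cite{Hi}. This
prompted the conjecture in \cite{GI} that a Yangian symmetric long range
Hubbard Hamiltonian exists on an inhomogeneous lattice. It was suggested
there that its generator is a second order Yangian generator plus
potential terms. The closest model known to us is the $su(2|2)$ exchange
chain of \cite{W}. That model conserves the number of doubly occupied
sites, so the on-site interaction merely shifts its levels.

In this letter we construct two families of inhomogeneous models in which
hopping and interaction do not commute. The first keeps the ordinary
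hopping term and gives up selfadjointness. The second is selfadjoint and
has correlated hopping. We solve the second family completely.

Consider $N\ge2$ sites with Fock space $\mathcal F$. Each site is in one
of four states, the \emph{spin letters} $\up,\dn$ and the \emph{charge
letters} $\emp$ (empty), $\dbl$ (doubly occupied). As in \cite{GI}, let
$S^0_{jk}=\sum_\sigma c^\dagger_{j\sigma}c_{k\sigma}$,
$S^\alpha_{jk}=c_j^\dagger\sigma^\alpha c_k$ and
$S_j^\alpha=S_{jj}^\alpha$. Repeated vector indices are summed. We also
write
\[
 n_j=S^0_{jj},\quad s_j^\alpha=\tfrac12S_j^\alpha,\quad
 D_j=(n_j-1)^2,\quad D=\sum_jD_j,\quad
 S^\alpha[f]=\tfrac12\sum_{j,k}f_{jk}S^\alpha_{jk}.
\]
A list of $N$ numbers is identified with a diagonal matrix. The total
spin is $I^\alpha=S^\alpha[1]$, and $D$ counts the charge letters. The
Hubbard Hamiltonian is
\begin{equation}\label{H}
 H=T+U(D-N/2),\qquad T=\sum_{j\ne k}t_{jk}S^0_{jk}=T_++T_0+T_-.
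\end{equation}
Here $T_0$ conserves $D$, and $T_\pm$ change it by $\pm2$. Explicitly,
\[
 T_+=\sum_{j\ne k}t_{jk}B_{jk},\qquad
 B_{jk}=\sum_\sigma n_{j,-\sigma}(1-n_{k,-\sigma})
 c^\dagger_{j\sigma}c_{k\sigma}.
\]
A prime denotes the image under $c_{j\up}\leftrightarrow c^\dagger_{j\up}$,
$U\to-U$. If $t$ is antisymmetric, then $H'=H$. A vector operator
$J^\alpha$ generates, together with $I^\alpha$, a representation of
Y($sl_2$) if it satisfies the Serre relation, which we use in the form
\cite{GI}
\begin{equation}\label{serre}
\begin{gathered}
 \Sigma^{\alpha\beta}:=[J^\alpha,K^\beta]+[J^\beta,K^\alpha]=0,\\
 K^\alpha:=-\ii\eps^{\alpha\beta\gamma}[J^\beta,J^\gamma]
 -4\delta\,I^\beta I^\beta I^\alpha .
\end{gathered}
\end{equation}
The constant $\delta\neq0$ fixes the scale of $J^\alpha$.

For the first family, let $q_1,\dots,q_N$ be complex and distinct modulo
$\pi$. Put $q_{jk}=q_j-q_k$, $t_{jk}=\ii/\sin q_{jk}$, $t_{jj}=0$, and
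\[
 C_j=\sum_{k\ne j}\cot q_{jk},\qquad
 V_j=\sum_{k\ne j}\frac1{\sin^2q_{jk}},\qquad
 F_j=\sum_{k\ne j}\frac{\cos q_{jk}}{\sin^3q_{jk}} .
\]
For $U\ne0$ define $J^\alpha=J_0^\alpha+S^\alpha[f]$ by
\begin{gather}
 J_0^\alpha=\tfrac12\sum_{j\ne k}\Bigl(t_{jk}(n_j+n_k-2)S^\alpha_{jk}
 +\tfrac12\cot q_{jk}\;\eps^{\alpha\beta\gamma}S_j^\beta S_k^\gamma\Bigr),
 \label{J0}\\
 f_{jk}=-\frac{C_j-C_k}{2U\sin q_{jk}}\quad(j\ne k),\qquad
 f_{jj}=\frac{3V_j}{2U}.\label{f}
\end{gather}
Our first result is the following. \emph{On every such lattice}
\begin{equation}\label{force}
 [H,J^\alpha]=-\frac{\ii}{U}\sum_jF_jS_j^\alpha .
\end{equation}
\emph{There is a matrix $\tilde f$ for which
$J_0^\alpha+S^\alpha[\tilde f]$ commutes with $H$ if and only if all
$F_j$ vanish. In that case $I^\alpha,J^\alpha$ and $I'^\alpha,J'^\alpha$
generate a {\rm Y($sl_2$)$\oplus$Y($sl_2$)} symmetry of $H$, with
$\delta=-1$.}

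For $q_j=\pi j/N$ this is the trigonometric result of \cite{GI}. In
general, $F_j=0$ is the equilibrium condition of the Calogero-Moser
system, whose solutions form the locus of Airault, McKean and Moser
\cite{AMM}. Explicit examples are the $N$ zeros modulo $\pi$ of the
two-soliton function
\[
 W(q)=m\sin Nq+N\sin(mq+\varphi),
\]
where $0<m<N$, $N-m$ is even and $N\varphi\notin\pi\mathbb Z$. At a zero
we have $\sin Nq=N\varrho$ and $\sin(mq+\varphi)=-m\varrho$ with
$\varrho\ne0$. It follows by substitution that the derivatives of $W$
there obey $W_1\ne0$ and $W_4W_1^2-2W_1W_2W_3+W_2^3=0$. The last
expression equals $8W_1^3F_j$. Thus every $N\ge3$ admits a continuous
family of lattices which are not equidistant. They are necessarily
complex, because for real ordered positions $\sum\sin^{-2}q_{jk}$ is
strictly convex up to translations.

For the second family, let $u,v,\ell$ be real polynomials of degree at
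most one. We call distinct real numbers $\xi_1,\dots,\xi_N$ a
\emph{classical lattice} if $u_j=u(\xi_j)$ and $v_j=v(\xi_j)$ are positive
and
\begin{equation}\label{lat}
 u_jv_j\sum_{k\ne j}\frac1{\xi_j-\xi_k}=\ell(\xi_j),\qquad j=1,\dots,N.
\end{equation}
We keep those hopping processes which create or destroy a doubly occupied
site:
\begin{equation}\label{HH}
 \mathcal H=T_++T_+^\dagger+U(D-N/2),\qquad
 t_{jk}=\frac{\ii\sqrt{u_jv_k}}{\xi_j-\xi_k},\qquad U\in\mathbb R .
\end{equation}
For $U\to\infty$, second order perturbation theory in the sector $D=0$
gives a Heisenberg chain with couplings proportional to
$(u_jv_k+u_kv_j)/(\xi_j-\xi_k)^2$. Let $a$ be the coefficient of $x^2$ in
$uv$, let $b$ be the coefficient of $x$ in $\ell$, and put
\begin{equation}\label{disp}
 \epsilon_i=(N-i)\bigl(2b-a(N+i-1)\bigr),\qquad i=1,\dots,N-1 .
\end{equation}
The differential equations of the classical polynomials give the
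following solutions of (\ref{lat}), with $\mu,\nu>-1$.
\begin{center}
\begin{tabular}{lllll}
sites & $u$ & $v$ & $\epsilon_{N-m}$ & spin chain\\ \hline
zeros of $H_N(x)$ & $1$ & $1$ & $2m$ & \cite{P,F}\\
zeros of $L_N^{\mu}(x)$ & $x$ & $1$ & $m$ & \cite{YT}\\
zeros of $L_N^{\mu}(1/x)$ & $x$ & $x$ & $m(m+\mu)$ & \cite{FI}\\
zeros of $P_N^{(\mu,\nu)}(x)$ & $1-x$ & $1+x$ & $m(2N+\mu+\nu+1-m)$ &
\cite{BPS,EFGR}
\end{tabular}
\end{center}

Our second result concerns the symmetry of these models. \emph{On every
classical lattice, $\mathcal H$ commutes with a $U$-independent
representation of {\rm Y($sl_2$)$\oplus$Y($sl_2$)} whose first summand
extends $I^\alpha$. On the Hermite lattice it is generated by $I^\alpha$,}
\begin{equation}\label{JH}
 \mathcal J^\alpha=K^\alpha+\sum_j\xi_j^2S_j^\alpha
 +\sum_{j\ne k}(n_j+n_k-2)^2S^\alpha_{jk},
\end{equation}
\emph{and their primed images. Here $K^\alpha$ is formed as in
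{\rm(\ref{serre})}, with $\delta=0$, from the rational version of
{\rm(\ref{J0})}, in which $\sin q_{jk}$ and $\tan q_{jk}$ are replaced by
$\xi_j-\xi_k$.} The first two terms of (\ref{JH}) are of the kind
anticipated in \cite{GI}.

To describe the spectrum, consider words $\omega=\omega_0\dots\omega_{N-1}$
in the four letters. Call $\omega_{i-1}\omega_i$ a \emph{domino at $i$} if
it equals $\dn\up$ or $\emp\dbl$. Dominoes cannot overlap. The remaining
letters are called \emph{free}. Let $n_s$ and $n_c$ be the numbers of free
spin letters and free charge letters.

Our third result is the complete solution of (\ref{HH}). \emph{The
eigenvalues of $\mathcal H$, counted with multiplicity, are the $4^N$
numbers}
\begin{equation}\label{E}
 E(\omega)=\frac U2(n_c-n_s)
 +\sum_{\emp\dbl\ \mathrm{at}\ i}\sqrt{U^2+\epsilon_i}
 -\sum_{\dn\up\ \mathrm{at}\ i}\sqrt{U^2+\epsilon_i}\,.
\end{equation}
\emph{The words with prescribed dominoes and with a prescribed type, spin
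or charge, of every free letter label one irreducible Yangian multiplet.
Its dimension is $\prod(l+1)$, where $l$ runs over the lengths of the
maximal strings of free letters of one type.} Pairs of this kind, with
square root energies, first appeared in the spectrum conjectured for the
equidistant model in \cite{GR}.

\medskip
We now give the proofs, in seven steps. Step (i) recalls a known
construction, and (ii) contains the identity on which everything rests.
Step (iii) proves the first result. Steps (iv)--(vi) treat two reference
lattices, and (vii) passes from these to all classical lattices.

\medskip
(i) Let $\xi_1,\dots,\xi_N$ be any distinct complex numbers, and let $R$
be the space of functions of $x=(x_1,\dots,x_N)$ on the $N!$ permutations
of $\xi$. Let $M_{jk}$ exchange $x_j$ and $x_k$. Let $P_{jk}$ exchange the
Fermi operators of the sites $j,k$ and fix the vacuum. Note that
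$P'_{jk}=-P_{jk}$. Evaluation at $\xi$ identifies $\mathcal F$ with the
$\mathcal F$-valued functions obeying $M_{jk}\Psi=-P_{jk}\Psi$. We denote
by $\mathcal P$ the space of $\mathcal F$-valued polynomials with the same
property. A state with $D=N-r$ is determined by its component with spin
letters on the first $r$ sites. Under simultaneous exchange of coordinates
and letters, this component is symmetric in the first $r$ sites and
antisymmetric in the others.

Put $x_{jk}=x_j-x_k$. The Dunkl operators
$y_j=\sum_{k\ne j}x_{jk}^{-1}(1-M_{jk})$ and $z_j=x_j$ satisfy
\[
 [y_j,y_k]=[z_j,z_k]=0,\qquad [y_j,z_k]=-M_{jk}\ \ (j\ne k),\qquad
 [y_j,z_j]=\sum_{k\ne j}M_{jk}.
\]
These relations persist if a function of $x_j$, the same for all $j$, is
added to $y_j$. They also persist for $z_j=x_j-y_j/2$. They imply that
\[
 d_j=z_jy_j+\sum_{k<j}M_{jk}=y_jz_j-\sum_{k>j}M_{jk}
\]
commute with each other, that $M_{j,j+1}d_{j+1}-d_jM_{j,j+1}=1$, and that
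$M_{j,j+1}$ commutes with the other $d_k$.

Let $\Pi_{0j}$ exchange an auxiliary $\mathbb C^2$ with the doublet at
site $j$, in the basis $(\up,\dn)$ or $(\dbl,\emp)$. By the construction of
Drinfel'd \cite{D86,BGHP}, the matrices
\begin{align*}
 \mathcal T(\zeta)&=\Bigl(1+\frac{\Pi_{01}}{\zeta+d_1}\Bigr)\cdots
 \Bigl(1+\frac{\Pi_{0r}}{\zeta+d_r}\Bigr),\\
 \tilde{\mathcal T}(\zeta)&=\Bigl(1+\frac{\Pi_{0N}}{\zeta+d_N}\Bigr)\cdots
 \Bigl(1+\frac{\Pi_{0,r+1}}{\zeta+d_{r+1}}\Bigr)
\end{align*}
preserve the symmetry conditions and represent Y($gl_2$), both on
$\mathcal F$ and on $\mathcal P$. The entries of $\mathcal T$ commute with
those of $\tilde{\mathcal T}$. The quantum determinants are
$\prod(1+(\zeta+d_j)^{-1})$, taken over the sites involved. Normalising
them to one and expanding to order $\zeta^{-2}$, we find that the two
Y($sl_2$) subalgebras are generated by $I^\alpha,L^\alpha$ and by
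$I'^\alpha,\tilde L^\alpha$, where
\begin{equation}\label{L}
 L^\alpha=\sum_js_j^\alpha z_jy_j+\tfrac12(N-D)I^\alpha,\qquad
 \tilde L^\alpha=\sum_js_j'^\alpha y_jz_j+\tfrac12DI'^\alpha .
\end{equation}
The operators $2L^\alpha$ and $2\tilde L^\alpha$ have $\delta=-1$.

\medskip
(ii) We claim that for all distinct $x_j$, with the unmodified $y_j$ and
with either $z_j=x_j$ or $z_j=x_j-y_j/2$,
\begin{equation}\label{key}
 [B,L^\alpha]=[B,\tilde L^\alpha]=0,\qquad
 B:=\sum_{j\ne k}\frac{B_{jk}}{x_{jk}} .
\end{equation}
On two sites $B$ acts by
\begin{equation}\label{two}
 B\bigl(g_1|\up\dn\rangle+g_2|\dn\up\rangle\bigr)
 =\frac{g_1-g_2}{x_{12}}\bigl(|\dbl\emp\rangle-|\emp\dbl\rangle\bigr),
\end{equation}
and it annihilates all other configurations. In particular, $B$ maps
$\mathcal P$ to itself and lowers the degree by one.

Take first $z_j=x_j$. Replacing $M_{jk}$ by $-P_{jk}$ shows that
$L^\alpha-\frac12I^\alpha$, like $B$, is a sum of two-site operators. It
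therefore suffices to prove $[B,L^\alpha]=0$ for $N=2$ and $N=3$. The
commutator is a vector operator, so the Wigner-Eckart theorem applies. For
$N=2$ only the spin triplet can contribute. On it $B=0$ and
$L^\alpha=I^\alpha$. For $N=3$ there are two cases. We write $g[j,k]$ and
$g[1,2,3]$ for the divided differences of a function $g$ at the points
$x_j$.

With three spin letters it suffices to apply $[B,L^z]$ to
$\sum_jg(x_j)s_j^-|\up\up\up\rangle$. The operator $L^z$ replaces $g(x_j)$
by $\frac34g(x_j)-\frac12\sum_{k\ne j}(x_j+x_k)g[j,k]$. Consider the final
component with $\up$ at site 3. Up to a common sign, $BL^z$ and $L^zB$
give
\[
 -(xg)[1,2,3]+\tfrac54g[1,2]\qquad\text{and}\qquad
 -x_3\,g[1,2,3]+\tfrac14g[1,2].
\]
These agree by the Leibniz rule $(xg)[1,2,3]=x_3g[1,2,3]+g[1,2]$.

With two spin letters we have $L^\alpha B=0$, and it suffices to apply
$BL^-$ to a state with two letters $\up$. Let its amplitude be $g(x_3)$
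when the charge letter is at site 3. After application of $L^-$, the
singlet amplitude on the sites $1,2$ is proportional to
\[
 (x_1y_1-x_2y_2)g(x_3)=-x_{12}\,(xg)[1,2,3].
\]
The last factor is symmetric in $x_1,x_2,x_3$. Hence $B$ produces a
totally antisymmetric tensor of three charge doublets, which is zero.

For real $x_j$, the map $Z\mapsto(Z')^\dagger$ sends $B$ to $-B$ and
$L^\alpha$ to $\tilde L^\alpha$. Thus $[B,\tilde L^\alpha]=0$, and by
analyticity this holds for complex $x_j$ too. Since $B$ is invariant under
$x_j\to x_j+c$, it also commutes with $Y^\alpha=\sum_js_j^\alpha y_j$.
Hence it commutes with
$\sum_js_j^\alpha y_j^2=-\ii\eps^{\alpha\beta\gamma}Y^\beta Y^\gamma$, and
likewise with $\sum_js_j'^\alpha y_j^2$. This proves (\ref{key}) for
$z_j=x_j-y_j/2$.

\medskip
(iii) Put $\xi_j=e^{2\ii q_j}$, $z_j=x_j$ and
$\Gamma=\exp(\ii\sum_jq_jD_j)$. Let $Q^{(n)}$ project onto $n_j+n_k=n$.
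Inspection of the two-site states gives
\begin{equation}\label{sP}
\begin{split}
 s_j^\alpha P_{jk}={}&\ii\eps^{\alpha\beta\gamma}s_j^\beta s_k^\gamma
 -\tfrac12(s_j^\alpha+s_k^\alpha)(1-D_j)(1-D_k)\\
 &+\tfrac12S^\alpha_{jk}Q^{(1)}+\tfrac12S^\alpha_{kj}Q^{(3)} .
\end{split}
\end{equation}
By adding a function of $x_j$ to $y_j$ we can arrange that
$x_jy_j=\phi(x_j)-\sum_{k\ne j}x_jx_{jk}^{-1}M_{jk}$, with an arbitrary
function $\phi$. Insert (\ref{sP}) and its primed image into (\ref{L}),
and use $\xi_j/(\xi_j-\xi_k)=e^{\ii q_{jk}}/(2\ii\sin q_{jk})$. The result
is
\begin{equation}\label{gauge}
\begin{aligned}
 2\Gamma L^\alpha\Gamma^{-1}&=J_0^\alpha+2S^\alpha[\phi]+I^\alpha,\\
 2\Gamma\tilde L^\alpha\Gamma^{-1}&=-J_0'^\alpha+2S'^\alpha[\phi]+I'^\alpha .
\end{aligned}
\end{equation}
So $J_0^\alpha+S^\alpha[e]$ and $J_0'^\alpha-S'^\alpha[e]$ generate
commuting Yangians for every diagonal matrix $e$.

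The operator $d_1+\dots+d_r$ commutes with $\mathcal T$. For $\phi=0$,
conjugation by $\Gamma$ turns it into $-T_0/2$. Hence
$[T_0,J_0^\alpha]=0$. Next, $\Gamma B\Gamma^{-1}=-T_+/2$, and the
unmodified $y_j$ have $\phi(\xi_j)=(N-1-\ii C_j)/2$. By (\ref{key}), $T_+$
commutes with $J_0^\alpha-\ii S^\alpha[C]$. Taking adjoints at real $q_j$
and continuing analytically, we see that $T_-$ commutes with
$J_0^\alpha+\ii S^\alpha[C]$. Since $T_+-T_-=\frac12[D,T]$, we obtain for
any matrix $\tilde f$
\begin{equation}\label{comm}
 \bigl[H,J_0^\alpha+S^\alpha[\tilde f]\bigr]
 =\Bigl[D,S^\alpha\bigl[U\tilde f+\tfrac\ii2[t,C]\bigr]\Bigr]
 +S^\alpha\bigl[[t,\tilde f]\bigr].
\end{equation}
The first term on the right vanishes exactly when $\tilde f-f$ is
diagonal.

Let $G_{jk}=\cos q_{jk}/\sin^2q_{jk}$ and $G_{jj}=-V_j$. The addition
theorem for the cotangent gives $2Uf=t^2-2G$, as well as the
Calogero-Moser Lax relation $[t,G]=2\ii F$. Therefore $[t,f]=-2\ii F/U$,
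which proves (\ref{force}). Conversely, suppose that (\ref{comm})
vanishes. On one-electron states $D$ is constant, so $[t,\tilde f]=0$. Then
$\tilde f-f$ is diagonal, and $[t,\tilde f-f]$ has zero diagonal. This
forces $F=0$.

Assume now that $F=0$. Write $J^\alpha=J_0^\alpha+\Phi^\alpha/U$ and
$J'^\alpha=J_0'^\alpha-\Phi'^\alpha/U$. By the canonical anticommutation
relations, $S^\alpha[e]$ and $S'^\beta[g]$ commute whenever $e$ and $g$
are commuting symmetric matrices. Together with (\ref{gauge}) this gives
\[
 [I^\alpha,J'^\beta]=[J^\alpha,I'^\beta]=[\Phi^\alpha,\Phi'^\beta]=0 .
\]
Let $Z$ be either $[J^\alpha,J'^\beta]$ or $\Sigma^{\alpha\beta}$. It is a
polynomial in $1/U$ which commutes with $T+UD$ for all $U$. Its constant
term vanishes by (\ref{gauge}), so its coefficient of $1/U$ commutes with
$D$. This coefficient is linear in $\Phi,\Phi'$, and its other factors
conserve $D$. We may therefore replace $\Phi^\alpha$ and $-\Phi'^\alpha$
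in it by their $D$-conserving parts, which are
\[
 \tfrac\ii2\Bigl[\sum_lC_lD_l,J_0^\alpha\Bigr]+\tfrac32S^\alpha[V],\qquad
 \tfrac\ii2\Bigl[\sum_lC_lD_l,J_0'^\alpha\Bigr]-\tfrac32S'^\alpha[V].
\]
They describe an infinitesimal common conjugation together with a change
of $\phi$ in (\ref{gauge}). Both operations preserve $Z=0$, so the
coefficient of $1/U$ vanishes. This proves $[J^\alpha,J'^\beta]=0$.

The $U^{-3}$ term of $\Sigma^{\alpha\beta}$ vanishes because
$[S^\alpha[f],S^\beta[f^2]]$ is antisymmetric in $\alpha,\beta$. Only the
$U^{-2}$ term is left, and it must commute with $T$ and $D$ separately.
It is at most quartic in the Fermi operators. It is a symmetric tensor,
and it is traceless by the Jacobi identity. Its highest component
$\Sigma^{++}$ is thus a combination of terms
$c^\dagger_{j\up}c^\dagger_{k\up}c_{l\dn}c_{m\dn}$, and is determined by
its action on $\Omega=|\dn\dots\dn\rangle$.

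The state $\Sigma^{++}\Omega$ is annihilated by $D$ and $T$. As no
$t_{jk}$ with $j\ne k$ vanishes, it contains no singlet on any pair of
sites, and so has maximal spin. Hence $\Sigma^{++}$ is a multiple of
$(I^+)^2$, and $\Sigma^{\alpha\beta}$ is a multiple of the traceless part
of $\{I^\alpha,I^\beta\}$. But for every vector operator $J^\alpha$,
cyclicity of the trace gives
\[
 \tr\bigl(\{I^\alpha,I^\beta\}[J^\alpha,\eps^{\beta\mu\nu}J^\mu J^\nu]\bigr)
 =\ii\tr\bigl(I^\alpha[J^\alpha,J^\gamma J^\gamma]\bigr)=0 .
\]
So the multiple is zero. The Serre relation for $J'^\alpha$ is the primed
image of that for $J^\alpha$. The first result is proved.

\medskip
(iv) We next study two reference lattices:
\[
 \text{(A) Hermite zeros, } z_j=x_j-y_j/2;\qquad
 \text{(B) $N$-th roots of unity, } z_j=x_j .
\]
We give $R$ the scalar product defined by averaging over the permutations
of $\xi$. In case (A), eq.\ (\ref{lat}) gives $y_j=x_j-A_j$, where
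$A_j=\sum_{k\ne j}x_{jk}^{-1}M_{jk}=-A_j^\dagger$. Hence
$y_j^\dagger=2z_j$. In case (B), $\sum_{k\ne j}x_j/x_{jk}=(N-1)/2$, and
$x_jx_{jk}^{-1}M_{jk}$ is selfadjoint. In both cases $d_j$, $L^\alpha$ and
$\tilde L^\alpha$ are selfadjoint. By (\ref{key}) the two Yangians then
commute with $B^\dagger$ as well as with $B$ and $D$.

In case (A) they therefore commute with $\mathcal H$. By (\ref{sP}), the
rational version of $J_0^\alpha$ is $\ii\sum_js_j^\alpha A_j$. The $A_j$
commute, so $K^\alpha=-2\sum_js_j^\alpha A_j^2$. From
$2z_jy_j=x_j^2-A_j^2-\sum_{k\ne j}M_{jk}$ and (\ref{sP}) we get
$4L^\alpha=\mathcal J^\alpha+2I^\alpha$. The prime reverses the sign of
each $P_{jk}$, so $\tilde L^\alpha=L'^\alpha$. This proves the statement
about (\ref{JH}).

We diagonalise the $d_j$ by the intertwiner method for nonsymmetric Jack
polynomials \cite{O,KS}. The resulting basis is a version of the descent
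basis of \cite{Gr}. On monomials,
\[
 d_jx^\lambda=w_jx^\lambda+\dots,\qquad
 w_j=\#\{k:\lambda_k<\lambda_j\}+\#\{k<j:\lambda_k=\lambda_j\}.
\]
Each omitted monomial either has lower degree, or arises by changing one
pair $(\lambda_k,\lambda_l)$, $k<l$. The pair is replaced by two exponents
strictly between its entries and with the same sum, or it is exchanged,
the latter only if $\lambda_k<\lambda_l$. Thus the $d_j$ are triangular.

The list $w$ is a permutation of $0,\dots,N-1$. Put $\chi_i=1$ if $i$
stands to the left of $i-1$ in $w$, and $\chi_i=0$ otherwise. Among the
exponents belonging to $w$ there is a termwise smallest one,
$\lambda(w)_j=\chi_1+\dots+\chi_{w_j}$. Hence there is a unique joint
eigenpolynomial $\psi_w=x^{\lambda(w)}+\dots$. Its part of top degree is
the same for (A) and (B). The commutation relations in (i) give two
recursions.
\begin{itemize}
\item If $w_j-w_{j+1}=\Delta\ge2$, then
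$(M_{j,j+1}+\Delta^{-1})\psi_w$ is the eigenpolynomial with these two
entries exchanged. The squared norm is multiplied by $1-\Delta^{-2}$.
\item If $w_N=i\ne0$, then $z_1\psi_w(x_2,\dots,x_N,x_1)$ is the
eigenpolynomial with $i$ moved to the front. The squared norm is
multiplied by the eigenvalue $\rho_i$ of $z_N^\dagger z_N$. This is $i/2$
for (A) and $1$ for (B).
\end{itemize}
These moves lead from the identity to every $w$. Indeed, the largest $i$
with $\chi_i=1$ can be brought to the front by exchanges of the first
kind, and undoing the second move then lowers the degree.

Put $p_\pm(\Delta)=1\pm1/\Delta$, \emph{except that} $p_-(1)=1/2$, and let
$p=p_+p_-$. The recursions are solved by
\begin{equation}\label{normf}
\begin{gathered}
 \|\psi_w\|^2=\mathrm{const}\prod_i\gamma_i^{\chi_i}
 \prod_{j<k,\ w_j<w_k}p(w_k-w_j),\\
 \frac{\gamma_i}{\gamma_{i+1}}
 =\rho_i\,\frac{p(1)\cdots p(i)}{p(1)\cdots p(N-1-i)},\qquad\gamma_N=1 .
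\end{gathered}
\end{equation}
So the $\psi_w$ form an orthogonal basis of $R$. Those of degree at most
$n$ span the restrictions of all polynomials of degree at most $n$, since
no other eigenvalues occur there. If $|w_j-w_{j+1}|=1$, the same norm
calculation gives $M_{j,j+1}\psi_w=\pm\psi_w$ in $R$. The span of the
$\psi_w$ with fixed $\chi$ is therefore invariant under all $M_{jk}$.

\medskip
(v) Give $\up,\dn,\emp,\dbl$ the values $0,1,2,3$. A basis of $\mathcal P$
is obtained by summing $x^\lambda|c_1\dots c_N\rangle$ over the group
generated by the operators $-M_{jk}P_{jk}$. Here $c_1\le\dots\le c_N$, and
$\lambda$ decreases within each block of equal letters, weakly for spin
letters and strictly for charge letters. In the manner of \cite{U}, we
arrange the numbers $4\lambda_j+c_j$ into a list
$\kappa_0\le\dots\le\kappa_{N-1}$ and call the basis vector $m_\kappa$.
These are occupation number states of bosonic modes
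($\kappa_i\equiv0,1\bmod4$) and fermionic modes ($\kappa_i\equiv2,3$).

Let $\theta_i$ be the list with $-1$ at place $i-1$, $+1$ at place $i$, and
zeros elsewhere. Say that $\kappa'$ is \emph{lower} than $\kappa$ if it has
a smaller sum, or if $\kappa-\kappa'$ is a nonempty sum of $\theta_i$'s.
Moving two entries towards each other lowers a list. By (\ref{two}), $B$
lowers $\kappa$ and preserves its sum.

For a word $\omega$, let $\kappa(\omega)$ be the termwise smallest
admissible list with $\kappa_i\equiv\omega_i\bmod4$. Its exponent is of the
form $\lambda(w)$, with $c_j=\omega_{w_j}$. Here $\chi_i=1$ exactly if
$\omega_i<\omega_{i-1}$, or if $\omega_i=\omega_{i-1}$ is a charge letter.
Define $e_\omega\in\mathcal P$ by replacing $x^{\lambda(w)}$ with $\psi_w$
in $m_{\kappa(\omega)}$. The description of the omitted monomials in (iv)
shows that
\[
 e_\omega=m_{\kappa(\omega)}+\text{lower terms}.
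\]

As in \cite{TU}, we separate these vectors by a commutative subalgebra of
the Yangian. The series
$h(\zeta)=\mathcal T_{11}(\zeta)\mathcal T_{11}(\zeta-1)/\mathrm{qdet}\,\mathcal T(\zeta)$
is unchanged when $\mathcal T$ is multiplied by a scalar series, so it
belongs to Y($sl_2$) \cite{Mo}. On the component with ordered letters,
$\mathcal T_{11}(\zeta)$ acts as $\prod_{c_j=\up}(1+(\zeta+d_j)^{-1})$. This
is symmetric in the $d_j$ of each block and so commutes with permutations
inside the blocks. Thus $e_\omega$ is an eigenvector of $h(\zeta)$, with
eigenvalue
\begin{equation}\label{h}
 \prod_{\omega_i=\up}\frac{\zeta+i}{\zeta+i-1}
 \prod_{\omega_i=\dn}\frac{\zeta+i}{\zeta+i+1}.
\end{equation}
In the basis $m_\kappa$, $h(\zeta)$ is triangular, with the diagonal
entries (\ref{h}) for $\omega\equiv\kappa$. The same holds for
$\tilde h(\zeta)$, with $\dbl,\emp$ in place of $\up,\dn$.

The two factors of a domino cancel in (\ref{h}). Write the rest as a
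product of powers of $(\zeta+i)/(\zeta+i-1)$. The exponent is $1$ for a
free $\up$ at $i$, it is $-1$ for a free $\dn$ at $i-1$, and it is $0$
otherwise. So two words have the same eigenvalues of $h$ and $\tilde h$
exactly when they differ by \emph{flips} $\dn\up\leftrightarrow\emp\dbl$.
We then say that they lie in one \emph{class}. The flip
$\dn\up\to\emp\dbl$ at $i$ replaces two entries $(4k+1,4k+4)$ of
$\kappa(\omega)$ by $(4k+2,4k+3)$ and changes nothing else. That is, it
subtracts $\theta_i$.

We can now compute $Be_\omega$. By (\ref{key}) it has the same eigenvalues
of $h$ and $\tilde h$ as $e_\omega$. Let $m_\kappa$ be a maximal term in
it. Then the word $\omega'\equiv\kappa$ lies in the class of $\omega$.
Moreover $\kappa\ge\kappa(\omega')$ termwise, while the sum of $\kappa$ is
at most the common sum of $\kappa(\omega)$ and $\kappa(\omega')$. Hence
$\kappa=\kappa(\omega')$. Subtract a multiple of $e_{\omega'}$ and repeat.
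This shows that $Be_\omega$ is a combination of vectors $e_{\omega'}$ of
the same class, with $\kappa(\omega')$ lower than $\kappa(\omega)$.

The $\theta_i$ are linearly independent, so no flip $\emp\dbl\to\dn\up$
can occur. As $B$ raises $D$ by two, exactly one domino is flipped. Write
$\omega^{(i)}$ for the word flipped at $i$. No list lies strictly between
$\kappa(\omega)-\theta_i$ and $\kappa(\omega)$. The coefficient of
$e_{\omega^{(i)}}$ can therefore be read off from $Bm_{\kappa(\omega)}$. By
(\ref{two}) it comes from the operator which annihilates the bosons
$4k+1$, $4k+4$ and creates the fermions $4k+2$, $4k+3$, with coefficient
$\pm1$. Thus
\begin{equation}\label{flip}
 Be_\omega=\sum_{\dn\up\ \mathrm{at}\ i}\tau_i^+e_\omega,\qquad
 \tau_i^+e_\omega=\pm\,nn'\,e_{\omega^{(i)}} .
\end{equation}
Here $n$ is the length of the run of $\dn$ ending at $i-1$, and $n'$ is
that of the run of $\up$ starting at $i$. Different dominoes have
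different $k$, and the corresponding even operators involve different
modes. Hence the $\tau_i^+$ commute. A class with $m$ dominoes thus spans
a copy of $(\mathbb C^2)^{\otimes m}$, on which the $\tau_i^+$ are the
standard raising matrices. Let $\tau_i^-$ and $\tau_i^z$ be the
corresponding lowering and Pauli matrices.

\medskip
(vi) To find $B^\dagger$ we need scalar products in $\mathcal F$. The
$e_\omega$ are orthogonal, because they are separated by their letter
content and by the symmetric functions of the $d_j$ in each block. For
the norms we use the standard symmetrisation formula \cite{O,Ma}. For the
permutations $g$ of a block of consecutive variables it reads
\[
 \Bigl\langle\psi_w,\sum_g(\pm1)^g\,g\psi_w\Bigr\rangle
 =\|\psi_w\|^2\prod_{j<k}\Bigl(1\pm\frac1{w_k-w_j}\Bigr),
\]
with $j,k$ in the block, and for several blocks the factors multiply.
Inside a block, two entries of our $w$ stand in increasing order exactly
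when they belong to one run of equal spin letters of $\omega$. For a run of
length $n$, the product of $p_+$ over its pairs is $n!$. With
(\ref{normf}) we obtain
\begin{equation}\label{norme}
 \|e_\omega\|^2=\mathrm{const}\prod_i\gamma_i^{\chi_i}
 \prod_{\text{runs of $\up$ or $\dn$}}(n!)^2\ \prod_{l<m}\varphi_{lm}.
\end{equation}
Here $\varphi_{lm}$ is $p(m-l)$ if $\omega_l<\omega_m$, and $1$ if
$\omega_l>\omega_m$. It is $p_-(m-l)$ for equal spin letters and $p_+(m-l)$
for equal charge letters. In particular, the $4^N$ vectors $e_\omega$ form
a basis of $\mathcal F$.

Consider the flip $\dn\up\to\emp\dbl$ at $i$. It multiplies the first
product in (\ref{norme}) by $\gamma_{i+1}/\gamma_i$ and the second by
$(nn')^{-2}$, and it leaves $\varphi_{i-1,i}=1$ unchanged. Every other
letter is linked to the domino by two factors $\varphi$. Using
$p_+(\Delta)p_-(\Delta+1)=1$, and abbreviating $g_-=p_-(\Delta)$ and
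$g_+=p_+(\Delta+1)$, we find that their product changes as follows.
\begin{center}
\begin{tabular}{lll}
place of the letter & $\up$ or $\dn$ & $\emp$ or $\dbl$\\ \hline
$i+\Delta$ & $g_-\to1$ & $g_-g_+\to g_+$\\
$i-1-\Delta$ & $g_-\to g_-g_+$ & $1\to g_+$
\end{tabular}
\end{center}
The ratio does not depend on the letter. Consequently
\[
 \frac{\|\tau_i^+e_\omega\|^2}{\|e_\omega\|^2}
 =\frac{\gamma_{i+1}}{\gamma_i}\,
 \frac{p_+(2)\cdots p_+(i)}{p_-(1)\cdots p_-(N-1-i)}
 =\frac{i(N-i)}{\rho_i}.
\]
On each class, with sums over its dominoes, we have shown that
\begin{equation}\label{ref}
 B=\sum_i\tau_i^+,\qquad
 B^\dagger_{\rm(A)}=\sum_i2(N-i)\tau_i^-,\qquad
 B^\dagger_{\rm(B)}=\sum_ii(N-i)\tau_i^- .
\end{equation}

The Yangians preserve $\chi$ and the set $\{w_1,\dots,w_r\}$. These data
are equivalent to the dominoes together with the types of the free
letters. So the words with given data span an invariant subspace, which
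is completely reducible by selfadjointness. On the highest weight vector
of a finite dimensional irreducible representation,
$h(\zeta)=Q(\zeta)/Q(\zeta-1)$ for a polynomial $Q$ \cite{Mo}. By
(\ref{h}), only the word whose free letters are all $\up$ or $\dbl$
qualifies. The subspace is therefore irreducible. A free string of length
$l$ has the form $\up\dots\up\dn\dots\dn$ or $\dbl\dots\dbl\emp\dots\emp$,
which gives the dimension $\prod(l+1)$. The $\tau_i^\pm$ intertwine these
subspaces, since the $\tau_i^+$ are the blocks of $B$ between them.

\medskip
(vii) Finally, take any classical lattice. Let $\Lambda$ multiply a
configuration by $e^{\ii\pi D/4}$, by $\sqrt{u_j}$ for each doubly occupied
site $j$, and by $\sqrt{v_k}$ for each empty site $k$. Then
\begin{equation}\label{X}
 \Lambda^{-1}\mathcal H\Lambda=B+X+U(D-N/2),\qquad
 X=\sum_{j\ne k}\frac{u(x_j)v(x_k)}{x_{jk}}B_{jk}^\dagger .
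\end{equation}
The operator $X$ is the adjoint of $B$ for the scalar product
$\langle\Lambda\,\cdot,\Lambda\,\cdot\rangle$. In case (A) we have
$X=B^\dagger$ and $(a,b)=(0,1)$. In case (B), $B^\dagger$ also has the form
of $X$, and (\ref{lat}) holds, with $u=x$, $v=-x$ and
$(a,b)=(-1,-(N-1)/2)$. We shall show that the leading part of $X$ depends
on the lattice only through $(a,b)$, and does so linearly.

Let $\mathcal F_n\subset\mathcal F$ consist of the values at $\xi$ of the
elements of $\mathcal P$ of degree at most $n$. Let $\bar{\mathcal P}$ be
the quotient of $\mathcal P$ by the multiples of symmetric polynomials
without constant term. Evaluation maps $\bar{\mathcal P}$ onto
$\bigoplus_n\mathcal F_n/\mathcal F_{n-1}$. The coinvariant algebra of the
symmetric group is its regular representation, so
$\dim\bar{\mathcal P}=4^N$ and this map is an isomorphism. By the end of
(iv), the top degree parts of the $e_\omega$ form a basis of
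$\bar{\mathcal P}$. This basis, and the Yangian action induced on it, are
the same for (A) and (B).

Let $\Psi\in\mathcal P$ be homogeneous of degree $n$, and put
$r_{jk}=(B^\dagger_{jk}-B^\dagger_{kj})\Psi$. The rational function $X\Psi$
has simple poles at $x_j=x_k$, with residues $u(x_j)v(x_j)r_{jk}$. We claim
that
\begin{equation}\label{cocycle}
 r_{jk}+r_{kl}+r_{lj}=0\qquad\text{for }x_j=x_k=x_l .
\end{equation}
At such a point $\Psi$ is antisymmetric under the $P$'s of these three
sites, and so the left hand side is symmetric under them. The part of
$\Psi$ with three charge letters there is a totally antisymmetric tensor
of three doublets, and vanishes. The part with two charge letters is
mapped to three spin letters. For these, symmetry under the $P$'s again
means a totally antisymmetric tensor. The other parts are annihilated.
This proves (\ref{cocycle}).

It follows that there are $\mathcal F$-valued polynomials $\Theta_j$,
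homogeneous of degree $n$, such that $\Theta_j-\Theta_k=r_{jk}$ for
$x_j=x_k$. Set $\Theta_1=0$. Define $\Theta_k$ by Lagrange interpolation in
$x_k$, prescribing at the node $x_k=x_j$, $j<k$, the value of
$\Theta_j-r_{jk}$. By (\ref{cocycle}) and induction, two prescribed values
agree when their nodes coincide. So $\Theta_k$ has no poles. Now consider
\begin{equation}\label{reg}
 X\Psi-\sum_j\Bigl(u(x_j)v(x_j)\sum_{k\ne j}\frac1{x_{jk}}
 -\ell(x_j)\Bigr)\Theta_j .
\end{equation}
All residues cancel, so this is a polynomial of degree at most $n+1$. By
(\ref{lat}) it equals $X\Psi$ at every permutation of $\xi$. This remains
true when we project it onto $\mathcal P$ by antisymmetrising. The
$\Theta_j$ do not depend on $u$, $v$, $\ell$ or $\xi$. Hence the part of
(\ref{reg}) of degree $n+1$ is a linear function of $(a,b)$ and involves no
other data of the lattice.

We conclude that $X\mathcal F_n\subset\mathcal F_{n+1}$, and that the
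operator $\bar X$ induced on $\bar{\mathcal P}$ is fixed by the two cases in
(\ref{ref}):
\begin{equation}\label{Xbar}
 \bar X=\Bigl(b-\frac{a(N-1)}2\Bigr)\bar X_{\rm(A)}-a\,\bar X_{\rm(B)}
 =\sum_i\epsilon_i\tau_i^- .
\end{equation}
In particular, $\bar X$ commutes with both Yangians on $\bar{\mathcal P}$.

Let $\mathcal G_n$ be the orthogonal complement of $\mathcal F_{n-1}$ in
$\mathcal F_n$ for the scalar product
$\langle\Lambda\,\cdot,\Lambda\,\cdot\rangle$. We have
$B\mathcal F_n\subset\mathcal F_{n-1}$ and
$X\mathcal F_n\subset\mathcal F_{n+1}$, and the two operators are adjoint.
Therefore $B\mathcal G_n\subset\mathcal G_{n-1}$ and
$X\mathcal G_n\subset\mathcal G_{n+1}$. The operators $D$ and $I^\alpha$
preserve each $\mathcal G_n$. So the identification
$\mathcal F=\bigoplus_n\mathcal G_n\cong\bar{\mathcal P}$ carries $B$, $X$,
$D$ and $I^\alpha$ exactly into the induced operators. Transporting the
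Yangians back to $\mathcal F$ and conjugating with $\Lambda$ proves the
second result. On each class, (\ref{X}) becomes
\[
 \frac U2(n_c-n_s)+\sum_i\bigl(\tau_i^++\epsilon_i\tau_i^-+U\tau_i^z\bigr).
\]
The terms of the sum commute with each other and with the Yangians, and
they have the eigenvalues $\pm\sqrt{U^2+\epsilon_i}$. Together with (vi),
this proves the third result.

\medskip
As a first application, the ground state energy can be read off from
(\ref{E}). In all four cases of the table $\epsilon_i$ decreases with $i$.
For even $N$ the minimum is therefore attained by
$\omega=\dn\up\dn\up\dots\dn\up$, and
\[
 E_0=-\sum_{i\ \mathrm{odd}}\sqrt{U^2+\epsilon_i}\,.
\]
For $U\to\infty$, a word of spin letters has the energy
$-NU/2-\sum_i\epsilon_i/(2U)+O(U^{-3})$, summed over its dominoes. This
reproduces the known additive spectra of the four spin chains.

Some questions remain open. Our inhomogeneous models are either not
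selfadjoint or lack the term $T_0$. The first result shows that, for
$1/\sin$ hopping on a finite real lattice, this cannot be avoided with
generators of the form $J_0^\alpha+S^\alpha[\tilde f]$. It does not exclude
other amplitudes or generators. We have not determined the spectrum of
the first family. On the Laguerre and Jacobi lattices our generators are
defined through the decomposition into the spaces $\mathcal G_n$, and a
closed expression like (\ref{JH}) would be of interest.

\end{document}
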